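\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\newcommand{\ve}[1]{\boldsymbol{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}

\title{Sublinear Approximation and Nearly Tight Hardness\\ for Interdiction with Packing Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a zero-sum game in which a leader deletes items under $s_A$ knapsack constraints, after which a follower packs the most profitable set of surviving items under $s_B$ knapsack constraints. For constant $s_A$ and $s_B$, the best known approximation ratio for the leader is $s_B+\epsilon$, due to Chen, Wu and Zhang [ICALP 2022], who asked whether the dependence on $s_B$ can be removed. We give a $(7\sqrt{s_B}+s_A)$-approximation algorithm. We also give an algorithm with ratio $\OO(s_B\log\log s_B/\log s_B)$ for every constant $s_A$. Both are deterministic and respect the leader's budget exactly. On the negative side, a ratio of $s_B^{1/2-\epsilon}$ is NP-hard for large $s_B$ even if $s_A=1$, which answers the question above. Under the Small Set Expansion Hypothesis, a ratio of $\min\{s_A,s_B\}^{1-\epsilon}$ is hard as well. Together these results determine the best ratio up to a factor $s_B^{o(1)}$.
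\end{abstract}

\noindent\textbf{Keywords:} Bilevel Optimization, Interdiction, Multidimensional Knapsack, Hardness of Approximation

\section{Introduction}

Interdiction problems model a defender who commits limited resources before an attacker moves. A basic example is \emph{interdiction with packing constraints} (IPC)~\cite{CWZ}. There is a set $I=\{1,\dots,n\}$ of items. Item $j$ has a profit $p_j\in\mathbb{Q}_{>0}$, a cost vector $\ve A_j\in\mathbb{Q}_{\ge0}^{s_A}$ and a weight vector $\ve B_j\in\mathbb{Q}_{\ge0}^{s_B}$. The \emph{leader} has a budget vector $\ve a$, and the \emph{follower} has a budget vector $\ve b$. Call $S\subseteq I$ \emph{packable} if $\sum_{j\in S}\ve B_j\le\ve b$. If the leader keeps a set $Z$ and deletes the rest, the follower earns
\[
f(Z)=\max\Big\{\sum_{j\in S}p_j:\ S\subseteq Z\text{ is packable}\Big\}.
\]
The leader therefore solves
\[
\textbf{IPC}(I,\ve a,\ve b):\qquad \min\Big\{f(Z):\ Z\subseteq I,\ \sum_{j\in I\setminus Z}\ve A_j\le\ve a\Big\}.
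\]

The case $s_A=s_B=1$ is DeNegre's knapsack interdiction problem~\cite{DeN}, which is $\Sigma_2^p$-complete~\cite{CCLW}. The work closest to ours is that of Chen, Wu and Zhang~\cite{CWZ}. They obtained ratio $s_B+\epsilon$ for all constant $s_A$ and $s_B$, and ruled out ratios below $4/3$ for $s_B\ge2$. They left open whether some ratio independent of $s_B$ is attainable. Weninger~\cite{Wen} recently gave a much faster algorithm for $s_A=1$, with ratio $s_B+1+\epsilon$. To our knowledge, $s_B+\epsilon$ and $4/3$ have remained the best bounds.

\paragraph*{Our Contributions}
We prove two upper bounds and two lower bounds for constant $s_A$ and $s_B$.
\begin{itemize}
\item IPC has a $(7\sqrt{s_B}+s_A)$-approximation algorithm (Theorem~\ref{thm:sqrt}).
\item IPC has an $\OO(s_B\log\log s_B/\log s_B)$-approximation algorithm, where the hidden constant does not depend on $s_A$ (Theorem~\ref{thm:all}).
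\item Unless $P=NP$, the ratio $s_B^{1/2-\epsilon}$ is unattainable for large $s_B$, even if $s_A=1$ (Theorem~\ref{thm:hard}).
\item If the Small Set Expansion Hypothesis (SSEH) also holds, the ratio $\min\{s_A,s_B\}^{1-\epsilon}$ is unattainable when both dimensions are large (Theorem~\ref{thm:sse}).
\end{itemize}
Thus, assuming only $P\ne NP$, the best ratio is $s_B^{1/2\pm o(1)}$ whenever $s_A\le\sqrt{s_B}$. Under SSEH it is $\min\{s_B,\sqrt{s_B}+s_A\}$, up to a factor $s_B^{o(1)}$, for all $s_A$. Our gains concern large $s_B$. For $s_A=1$, the first ratio is below $s_B$ once $s_B\ge51$. No improvement of~\cite{CWZ} can cover all dimensions, since its ratio is optimal for $s_A=s_B=2$ (Observation~\ref{obs:two}).

Regarding techniques, the factor $s_B$ comes from items that nearly fill one coordinate each. We keep such an item if its LP value exceeds a threshold attached to its coordinate, and we choose the thresholds by a second LP. This loses an additive $s_A$. To avoid that loss, we show that a rounded solution can be brought back within all budgets by keeping the items in a constant number of axis-parallel boxes. For hardness, we construct graphs in which every large vertex set contains a clique of size about $k$, and whose cliques are described by about $k^2$ knapsack constraints.

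\paragraph*{Related work}
Dinitz and Gupta~\cite{DG} used LP duality to interdict a follower who packs fractionally. Our enumeration of dual multipliers is the one in~\cite{Wen}. The $\OO(\sqrt{s_B})$ integrality gap for items of weight at most half the budget is known~\cite{Sri,BKNS}, and Doron-Arad, Kulik and Manurangsi~\cite{DKM} split items in this way for the single-level problem. Our thresholds are related to Lov\'asz's rounding for vertex cover in partite hypergraphs~\cite{Lov}. Rounding fractional covers by $\varepsilon$-nets is in the spirit of~\cite{BG}.

Our reductions start from theorems of Minzer and Zheng~\cite{MZ} and of Ghoshal and Lee~\cite{GL}. The first reduction uses a conflict graph as in~\cite{FGLSS}, sparsified by expanders~\cite{PY} and dispersers~\cite{Tre}; see~\cite{LST} for a related randomized sparsification. The number of inequalities needed to describe the cliques of a graph was bounded in terms of the maximum degree by Francis, Majumder and Mathew~\cite{FMM}. Lemma~\ref{lem:embed} is a constructive variant of their bound, and it uses families of linear orders as in~\cite{FK}.

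\smallskip
\noindent\textbf{Some notations.} We write $d=s_B$, $s=s_A$ and $[k]=\{1,\dots,k\}$. The $i$-th entry of a vector $\ve v$ is $\ve v[i]$, and $x^+=\max\{x,0\}$. For a set $X$ of items, $c_\ell(X)=\sum_{j\in X}\ve A_j[\ell]$. We fix an optimal kept set $Z^*$ and let $OPT=f(Z^*)$.

\section{Hardness results}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Assume $P\neq NP$. For every $\epsilon>0$ and every sufficiently large constant $s_B$, IPC has no polynomial time $s_B^{1/2-\epsilon}$-approximation algorithm, even if $s_A=1$ and all profits and costs are $1$.
\end{theorem}

A $D$-CSP over $[R]$ consists of variables and constraints. Each constraint lists the satisfying label tuples in $[R]^D$ for $D$ distinct variables. The \emph{value} is the largest fraction of constraints satisfied by one assignment.

\begin{fact}[Minzer and Zheng~\cite{MZ}]\label{fact:mz}
For all $\eta,\delta>0$, every $D$ and all sufficiently large $R$, it is NP-hard to distinguish $D$-CSPs over $[R]$ of value at least $1-\delta$ from those of value at most $R^{-(1-\eta)(D-1)}$.
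\end{fact}

We need three lemmas. The first turns a sparse graph into a follower's problem.

\begin{lemma}\label{lem:embed}
Fix $r,\Delta\ge2$. Let $G$ be a graph given with a family of vertex sets, called groups. Suppose each group has at most $\Delta$ vertices, each vertex is in at most $r$ groups, and each edge lies inside a group. In polynomial time we can compute weight vectors and a budget vector of dimension $\OO(r^3\Delta\log(r\Delta))$ such that the packable sets are exactly the cliques of $G$.
\end{lemma}
\begin{proof}
Greedily partition the $n$ vertices into $r\Delta$ classes so that each group meets each class at most once. Each class is independent, and each vertex has at most $r$ neighbors in it. Also compute greedily a coloring $\psi$ with $Q=(r\Delta)^2+1$ colors in which vertices with a common neighbor get different colors.

There is a family of $h=\OO(r^2\log Q)$ linear orders on $[Q]$ such that, for every color $x$ and every set $X$ of at most $r$ other colors, some order puts $x$ before all of $X$. Indeed, $h$ random orders fail with probability at most $Q^{r+1}(1-\frac1{r+1})^h<1$. We find such a family by exhaustive search.

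Each of these orders gives two orders on a class $F$: sort by $\psi$, and break ties by increasing or by decreasing index. Let $u\in F$ and $v\notin F$ be nonadjacent. At most one neighbor of $v$ has color $\psi(u)$. Hence one of the $2h$ orders puts $u$ before all neighbors of $v$ in $F$.

Let $\beta=n+1$. For each class $F$ and each of its $2h$ orders, create a coordinate with budget $\beta^{n+2}$. The vertex of rank $k$ in $F$ has weight $\beta^{n+2}-n\beta^k$. A vertex outside $F$ has weight $\beta^k$, where $k$ is the least rank of its neighbors in $F$, or $k=n+1$ if it has none.

If a clique contains the vertex of rank $k$, its other vertices weigh at most $\beta^k$ each, so it fits. A clique that avoids $F$ weighs at most $n\beta^{n+1}$, so it also fits. Conversely, two vertices of $F$ do not fit together, because $\beta^2>2n$. Finally, suppose $u\in F$ has rank $k$ and precedes all neighbors of $v\notin F$. Then $v$ weighs at least $\beta^{k+1}>n\beta^k$, so $u$ and $v$ do not fit together. Thus no nonadjacent pair is packable.
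\end{proof}

\begin{lemma}\label{lem:regular}
Fix $D\ge3$ and a sufficiently large $R$, and let $\sigma=R^{-(D-1-1/D)}$. There is a constant $\Gamma$, divisible by $8DR$, such that it is NP-hard to distinguish value at least $3/4$ from value at most $2\sigma$ for $D$-CSPs over $[R]$ in which every variable occurs in exactly $\Gamma$ constraints.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:mz}, distinguishing $3/4$ from $\sigma$ is hard. Let $\lambda=\sigma/(DR)$. For some constant $g$, one can construct $g$-regular multigraphs of every order whose nontrivial normalized eigenvalues are at most $\lambda$ in absolute value (see~\cite{HLW}). Place such a graph on the occurrences of each variable $v$, and make each vertex a new variable, called a copy of $v$. Replace each constraint by $g^D$ constraints with the same predicate, one for each way of moving its $D$ occurrences along an edge each. Every copy occurs $g^D$ times, and the value does not decrease.

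Now fix an assignment to the copies. Let $\mu_v$ be the label distribution of a random copy of $v$, and let $\mu_o$ be that of a random neighbor of the occurrence $o$. For each label $a$, the eigenvalue bound gives $\EE_o(\mu_o(a)-\mu_v(a))^2\le\lambda^2$, where $o$ ranges over the occurrences of $v$. So $\EE_o\|\mu_o-\mu_v\|_1\le R\lambda$. Therefore, drawing the original labels independently from the $\mu_v$ satisfies, in expectation, a fraction of constraints within $DR\lambda=\sigma$ of the fraction satisfied by the copies. The value thus grows by at most $\sigma$. To finish, repeat every constraint $8DR$ times.
\end{proof}

\begin{lemma}\label{lem:disp}
Let $M,W$ be positive integers and $r_0=\lceil\log_2(8W)\rceil$. There are $r_0$ maps from $[MW]$ to $[M]$, with all fibers of size $W$, having the following property. For every $X\subseteq[M]$ with $|X|\le M/2$, fewer than $M$ elements have all their images in $X$.
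\end{lemma}
\begin{proof}
Choose the maps independently and uniformly. One map sends $M$ given elements into $X$ with probability at most $2^{-M}$. So the failure probability is at most $2^M\binom{MW}{M}2^{-r_0M}\le(2e/8)^M<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take an instance from Lemma~\ref{lem:regular} with $m$ constraints, and hence $Dm/\Gamma$ variables. Set
\[
N=\lceil 8\sigma R^D\rceil=\lceil8R^{1+1/D}\rceil,\qquad W=8DRN,\qquad M=\frac{\Gamma}{8DR},\qquad L=\lfloor R^{1-2/D}\rfloor .
\]
Suppose more than $m/4$ constraints have more than $N$ satisfying tuples. Then a random assignment shows that the value exceeds $2\sigma$, and we can decide the instance directly. Otherwise we discard these constraints.

Create an item $(e,a)$ for each remaining constraint $e$ and each tuple $a$ satisfying it. A variable $v$ is involved in at most $\Gamma N=MW$ items, so we can give them distinct \emph{slots} in $[MW]$. Create $M$ groups for $v$. Put each item involving $v$ into the groups indexed by the images of its slot under the maps of Lemma~\ref{lem:disp}, which have constant size and are found by search. In these groups, the item $(e,a)$ carries the label $a_v$.

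Let $G$ join two items if they carry different labels in a common group. Apply Lemma~\ref{lem:embed} with $r=Dr_0$ and $\Delta=r_0W$. For fixed $D$, the dimension is $R^{2+1/D}(\log R)^{\OO(1)}$. All profits and costs are $1$, and the leader's budget requires keeping at least $m/2$ items. (If there are fewer items, the value is below $3/4$ and we are done.)

Suppose the value is at least $3/4$. Then at least $m/2$ items agree with an optimal assignment. They are independent in $G$, so $OPT=1$.

Suppose the value is at most $2\sigma$, and let $Z$ contain no clique of size $L+1$. We show that $|Z|\le m/4$. In each group, the items of $Z$ carry at most $L$ distinct labels. Let $\Lambda(v)$ be the set of labels that they carry in more than $M/2$ groups of $v$. Then $|\Lambda(v)|\le2L$. There are two kinds of items in $Z$.
\begin{itemize}
\item Items $(e,a)$ with $a_v\in\Lambda(v)$ for all variables $v$ of $e$. Assign each variable a random label from its list, or any label if the list is empty. Each such item agrees with the assignment with probability at least $(2L)^{-D}$, and at most $2\sigma m$ items agree with any assignment. So there are at most $(2L)^D2\sigma m\le2^{D+1}R^{-1+1/D}m\le m/8$ such items when $R$ is large.
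\item Items $(e,a)$ with $a_v\notin\Lambda(v)$ for some $v$. All images of the item's slot lie among the at most $M/2$ groups of $v$ in which $Z$ carries the label $a_v$. By Lemma~\ref{lem:disp}, each pair $(v,a_v)$ accounts for fewer than $M$ items. The total is at most $(Dm/\Gamma)RM=m/8$.
\end{itemize}
Hence every feasible kept set has $f(Z)\ge L+1$. Cliques of size $L+1$ can be detected in polynomial time, so any ratio below $L+1$ separates the two cases.

Given $\epsilon$, fix $D$ with $\frac{1-2/D}{2+2/D}>\frac12-\epsilon$, and let $R=\lfloor s_B^{1/(2+2/D)}\rfloor$. For large $s_B$, the dimension is at most $s_B$ and $L+1>s_B^{1/2-\epsilon}$. We pad the vectors with zeros.
\end{proof}

More budgets for the leader make the problem harder. The next theorem is proved in Appendix~\ref{app:sse}.

\begin{theorem}\label{thm:sse}
Assume SSEH and $P\ne NP$. For every $\epsilon>0$ and all constants $s_A,s_B$ with $\min\{s_A,s_B\}$ sufficiently large, IPC has no polynomial time $\min\{s_A,s_B\}^{1-\epsilon}$-approximation algorithm.
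\end{theorem}

\begin{observation}\label{obs:two}
For $s_A=s_B=2$, every ratio below $2$ is NP-hard.
\end{observation}
\begin{proof}
Take a Partition instance $k_1,\dots,k_n$ with sum $2K$. Let $\ve a=(K,K)$ and $\ve b=(M,M)$, where $M=2n+1$. For each $i$, create an item with cost $(k_i,0)$ and weight $(M-i,i)$, and an item with cost $(0,k_i)$ and weight $(i,M-i)$. All profits are $1$. Two items are packable together exactly when they have the same index. So $OPT=1$ if a partition exists, and $OPT=2$ otherwise.
\end{proof}

\section{A $(7\sqrt{s_B}+s_A)$-approximation algorithm for IPC}\label{sec:sqrt}

\begin{theorem}\label{thm:sqrt}
For every constant $s_B$, IPC has a deterministic polynomial time $(7\sqrt{s_B}+s_A)$-approximation algorithm.
\end{theorem}

\subsection{Preprocessing}\label{sec:pre}

\noindent\textbf{Scaling.} Items that are not packable alone are kept and ignored. We may then assume that $\ve b=\ve 1$ and that all weights lie in $[0,1]$. If the leader can delete every item, we are done. Otherwise we guess the largest profit $P$ in $Z^*$, which satisfies $P\le OPT$. We delete all items of profit above $P$ and subtract their costs from $\ve a$.

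\smallskip
\noindent\textbf{Item classification.} Let $J(j)=\{i:\ve B_j[i]>1/2\}$. Item $j$ is \emph{large} if $J(j)\neq\emptyset$, and \emph{small} otherwise. We write $Z_{\rm lg}$ and $Z_{\rm sm}$ for the large and the small items of $Z$. Within a packable set, the sets $J(j)$ are pairwise disjoint. In particular, a packable set has at most $d$ large items.

\smallskip
\noindent\textbf{Comparing guesses.} Define
\[
F(Z)=\max\Big\{\sum_{j\in Z}p_jy_j:\ \sum_{j\in Z}\ve B_jy_j\le\ve1,\ 0\le y_j\le1\Big\},\qquad \Phi(Z)=f(Z_{\rm lg})+F(Z_{\rm sm}).
\]
Then $f(Z)\le\Phi(Z)$, and $\Phi(Z)$ is computable in polynomial time. Our algorithms try all guesses and return the feasible candidate of least $\Phi$. So it suffices to bound $\Phi$ for the correct guesses.

\subsection{Handling Large Items}

The \emph{type} of a large item $j$ is $\min J(j)$. Fix a rational $\tau>0$ with $\tau+\frac d{2\tau}\le1.42\sqrt d$, which exists because the minimum is $\sqrt{2d}$. Let $g(\theta)=(1-\tau\theta)^+$.

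\begin{lemma}\label{lem:thr}
Let $\ve z\ge\ve 0$ satisfy $\sum_{j\in S}p_jz_j\le T$ for all packable sets $S$ of large items. Given thresholds $\theta_1,\dots,\theta_d\ge0$, let $Z$ consist of the items $j$ of each type $i$ with $z_j\ge\theta_i$. Then $f(Z)\le\tau T+P\sum_ig(\theta_i)$.
\end{lemma}
\begin{proof}
An item $j\in Z$ of type $i$ satisfies $1\le\tau\theta_i+g(\theta_i)\le\tau z_j+g(\theta_i)$. Hence $p_j\le\tau p_jz_j+Pg(\theta_i)$. Sum this over a packable set, which has at most one item of each type.
\end{proof}

\subsection{Handling Small Items}

For completeness we prove the known gap bound, by the alteration method of~\cite{BKNS}.

\begin{lemma}\label{lem:gap}
Every set $Z$ of small items satisfies $F(Z)\le5.52\sqrt d\,f(Z)$.
\end{lemma}
\begin{proof}
Let $\ve y$ attain $F(Z)$, and let $q=\sqrt{13.5d}$. Sample each item $j$ independently with probability $y_j/q$. Discard a sampled item $j$ if, in some coordinate $i$, the sampled items of weight at least $\ve B_j[i]$ have total weight above $1$. The survivors are packable, as one sees from the lightest survivor in each coordinate.

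Suppose coordinate $i$ discards $j$. Let $a=\ve B_j[i]$, and let $a_1,a_2,\ldots\in[a,1/2]$ be the weights of the other sampled items that were counted. Their sum $X$ exceeds $1-a$, so there are at least two of them. Let $h=\max_k a_k$. We claim that $\Sigma=\sum_{k\ne k'}a_ka_{k'}$, taken over ordered pairs, is at least $2/9$.
\begin{itemize}
\item If $h\le1/3$, then $X>2/3$, and $\Sigma\ge X(X-h)\ge2/9$.
\item If $h>1/3$, adding $X-h\ge a$ and $X-h\ge1-a-h$ gives $\Sigma\ge2h(X-h)\ge h(1-h)\ge2/9$.
\end{itemize}
The sum of the products of weights over all ordered pairs of sampled items other than $j$ has expectation at most $1/q^2$. By Markov's inequality and a union bound, a sampled item is discarded with probability at most $9d/(2q^2)=1/3$. Therefore $f(Z)\ge\frac2{3q}F(Z)$, and $3q/2\le5.52\sqrt d$.
\end{proof}

For $\ve\alpha\in\mathbb{R}^d_{\ge0}$, define reduced profits $\bar p_j=(p_j-\ve\alpha\cdot\ve B_j)^+\le P$. By LP duality, for every $Z$,
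\begin{equation}\label{eq:dual}
F(Z)=\min_{\ve\alpha\ge\ve 0}\Big(\ve1\cdot\ve\alpha+\sum_{j\in Z}\bar p_j\Big).
\end{equation}
The minimum is attained at a point determined by $d$ linearly independent equations of the form $\ve\alpha[i]=0$ or $\ve\alpha\cdot\ve B_j=p_j$. With $(n+d)^d$ enumerations we can thus guess a minimizer $\ve\alpha$ for $Z^*_{\rm sm}$. By Lemma~\ref{lem:gap}, it satisfies
\begin{equation}\label{eq:alpha}
\ve1\cdot\ve\alpha+\sum_{j\in Z^*_{\rm sm}}\bar p_j\le5.52\sqrt d\cdot OPT.
\end{equation}

\subsection{Finding and rounding a fractional solution}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
We first solve the following program, which has $n^{\OO(d)}$ constraints.
\begin{align*}
\textbf{LP}_1:\quad\min\ \ &\tau T+\sum_{j\text{ small}}\bar p_jz_j\\
s.t.\ \ &\sum_j\ve A_j(1-z_j)\le\ve a,\qquad \ve z\in[0,1]^I,\\
&\sum_{j\in S}p_jz_j\le T\quad\text{for all packable sets $S$ of large items.}
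\end{align*}
Let $(\ve z,T)$ be optimal. The indicator vector of $Z^*$ is feasible together with $T=OPT$. So the optimal value is at most $\tau\,OPT+\sum_{j\in Z^*_{\rm sm}}\bar p_j$.

Let $\Theta_i$ consist of $1$ and the positive values $z_j$ of the items of type $i$. The second program chooses a probability vector $(\xi_{i,\theta})_{\theta\in\Theta_i}$ for each type $i$, and a number $z'_j\in[0,1]$ for each small item $j$.
\begin{align*}
\textbf{LP}_2:\quad\min\ \ &P\sum_{i}\sum_{\theta\in\Theta_i}\xi_{i,\theta}\,g(\theta)+\sum_{j\text{ small}}\bar p_jz'_j\\
s.t.\ \ &\sum_{i}\sum_{\theta\in\Theta_i}\xi_{i,\theta}\sum_{j\text{ of type }i,\ z_j<\theta}\ve A_j+\sum_{j\text{ small}}\ve A_j(1-z'_j)\le\ve a.
\end{align*}
To obtain a feasible point, let $z'_j=z_j$, and let $\xi_i$ be the distribution of a uniform number in $(0,1]$ rounded up to $\Theta_i$. Each large item $j$ is then deleted with probability exactly $1-z_j$. Since $g$ is nonincreasing, $\sum_\theta\xi_{i,\theta}g(\theta)\le\int_0^1g\le\frac1{2\tau}$. So $\textbf{LP}_2$ has value at most $\frac{Pd}{2\tau}+\sum_{j\text{ small}}\bar p_jz_j$.

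The feasible region of $\textbf{LP}_2$ is a product of simplices cut by $s$ inequalities. An extreme point therefore lies in a face of the product of dimension at most $s$. So in an optimal extreme point, at most $s$ of the types and small items are fractional. Give each fractional type the threshold $0$, and keep each fractional small item. This respects the budget, and each change adds at most $P$ to the objective. Let $Z$ be the resulting kept set. By Lemma~\ref{lem:thr}, \eqref{eq:dual} and~\eqref{eq:alpha},
\[
\Phi(Z)\le\ve1\cdot\ve\alpha+\tau T+\sum_{j\text{ small}}\bar p_jz_j+\frac{Pd}{2\tau}+sP
\le\Big(5.52\sqrt d+\tau+\frac d{2\tau}+s\Big)OPT\le(7\sqrt d+s)\,OPT.\qedhere
\]
\end{proof}

\section{A sublinear ratio for every constant $s_A$}\label{sec:all}

\begin{theorem}\label{thm:all}
For all constants $s_A$ and $s_B\ge16$, IPC has a deterministic polynomial time approximation algorithm with ratio $\OO(s_B\log\log s_B/\log s_B)$. The hidden constant is absolute.
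\end{theorem}

For bounded $d$ this follows from~\cite{CWZ}, so assume that $d$ exceeds a large absolute constant. Let $t=\lfloor\ln d/(4\ln\ln d)\rfloor$, so that $t^{2t}\le\sqrt d$. Apply Section~\ref{sec:pre}. Since $P\le OPT\le nP$, we can guess $OPT$ within a factor $2$ and scale the profits so that $1/2\le OPT\le1$. Our aim is a feasible $Z$ with $\Phi(Z)=\OO(d/t)$.

\smallskip
\noindent\textbf{Major technical challenge.} When $s\ge d$, every type may be fractional in $\textbf{LP}_2$. Instead we delete all items of low LP value. This overshoots each budget by only an $\OO(1/\sqrt d)$ fraction, which we recover by keeping additional items. These items must be spread over all budgets and still be hard to pack together. We certify the latter by comparing them with nearby items of $Z^*$. Regions that contain no item of $Z^*$ have to be dealt with first.

\smallskip
\noindent\textbf{Step 1: critical items and boxes.} A large item $j$ is \emph{critical} if $p_j>1/t$ and $|J(j)|\le t$. Every other large item has $p_j\le|J(j)|/t$. We keep all of those, and they contribute at most $d/t$ to any packable set. Let $C$ be the set of critical items, and let $X^*=C\setminus Z^*$. Since $OPT\le1$,
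\begin{equation}\label{eq:not}
\text{no $t$ items of $C\cap Z^*$ form a packable set.}
\end{equation}

A \emph{box} is a product of $d$ intervals. We identify it with the set of critical items whose weight vectors it contains. There are $n^{\OO(d)}$ such sets, so a union of constantly many boxes can be guessed. A box is \emph{void} if it contains no item of $Z^*$. A \emph{measure} assigns a nonnegative mass to each item. The next two lemmas are proved in Appendix~\ref{app:all}.

\begin{lemma}\label{lem:repair}
There is a constant $m=m(d,s)$ with the following property. Suppose we are given at most $s$ measures $\nu$ on $C$, each with $\nu(C)\ge m$ and with $\nu(Q)\le1$ for all void boxes $Q$. Then there is a union $Y$ of at most $m$ boxes such that $f(Y)\le20d/t$, and $\nu(Y)\ge\nu(C)/(8\sqrt d)$ for each given $\nu$.
\end{lemma}

\begin{lemma}\label{lem:cover}
For each $\ell\in[s]$ there is a union $V_\ell$ of void boxes, whose number is bounded in terms of $d$ and $m$, such that one of the following holds.
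\begin{enumerate}
\item[(i)] $c_\ell(X^*\setminus V_\ell)=0$.
\item[(ii)] There are $\lambda_\ell>0$ and a measure $w_\ell$ on $X^*$ of total mass $m$, such that $w_\ell\le\lambda_\ell c_\ell$ on $X^*$, $w_\ell=\lambda_\ell c_\ell$ on $X^*\setminus V_\ell$, and $w_\ell(Q)\le1$ for all void boxes $Q$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Step 2: rounding on critical items.} Guess $V=\bigcup_\ell V_\ell\subseteq X^*$ and delete it. Let $U=C\setminus V$, $D_\ell=c_\ell(U\setminus Z^*)$ and $k=\lceil24\sqrt d\rceil$. Guess numbers $\hat D_\ell\in[D_\ell,(1+1/k)D_\ell]$. There are polynomially many candidates, because $D_\ell$ is zero or within a factor $n$ of the cost of one item. Find $\ve z\in[0,1]^U$ with
\[
\sum_{j\in U}\ve A_j[\ell](1-z_j)\le\hat D_\ell\quad\text{for all }\ell,\qquad \sum_{j\in S}p_jz_j\le1\quad\text{for all packable }S\subseteq U.
\]
The indicator vector of $C\cap Z^*$ shows that such a vector exists. Let $H=\{j\in U:z_j\ge1/k\}$ and $L=U\setminus H$. Then $f(H)\le k$, and
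\begin{equation}\label{eq:over}
c_\ell(L)\le\frac{\hat D_\ell}{1-1/k}\le\Big(1+\frac3k\Big)D_\ell.
\end{equation}

Call $\ell$ \emph{overdrawn} if $c_\ell(L)>D_\ell$. In that case $D_\ell>0$ by~\eqref{eq:over}. Since $U\setminus Z^*\subseteq X^*\setminus V_\ell$, alternative (ii) of Lemma~\ref{lem:cover} holds, and $w_\ell(V)=m-\lambda_\ell D_\ell\ge0$. Define $\nu_\ell$ to be $w_\ell$ on $V$, $\lambda_\ell c_\ell$ on $L$, and $0$ on $H$. Then
\[
\nu_\ell(C)=m-\lambda_\ell D_\ell+\lambda_\ell c_\ell(L)\ge m.
\]
Also $\nu_\ell\le w_\ell$ on $X^*$, so every void box has $\nu_\ell$-mass at most $1$.

Guess the set $Y$ that Lemma~\ref{lem:repair} provides for these measures, and keep exactly the critical items in $H\cup Y$. For overdrawn $\ell$, the measure $\nu_\ell$ vanishes on $H$ and is at most $\lambda_\ell c_\ell$ elsewhere. Hence
\[
c_\ell(Y\setminus H)\ge\frac{\nu_\ell(Y)}{\lambda_\ell}\ge\frac{m}{8\sqrt d\,\lambda_\ell}\ge\frac{D_\ell}{8\sqrt d}\ge\frac3kD_\ell.
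\]
By~\eqref{eq:over}, the cost of the deleted critical items is
\[
c_\ell(V)+c_\ell(L)-c_\ell(Y\setminus H)\le c_\ell(V)+D_\ell=c_\ell(X^*).
\]
If $\ell$ is not overdrawn, this inequality is immediate. So we spend no more than the optimum on large items, in every coordinate. The kept large items give the follower at most $k+21d/t$.

\smallskip
\noindent\textbf{Step 3: small items.} The remaining budget suffices to delete all small items outside $Z^*$. Guess $\ve\alpha$ as in~\eqref{eq:alpha}. If $|Z^*_{\rm sm}|\le s$, guess this set. Otherwise guess its $s$ items of largest reduced profit and keep them. Let $\bar p$ be the least of their reduced profits, and delete every other small item with $\bar p_j>\bar p$.

For the undecided items, minimize $\sum_j\bar p_jz_j$ over $z_j\in[0,1]$ subject to the remaining budget. An optimal extreme point has at most $s$ fractional items. Keeping them adds at most $s\bar p\le\sum_{j\in Z^*_{\rm sm}}\bar p_j$. By~\eqref{eq:dual} and~\eqref{eq:alpha}, the kept small items satisfy $F(Z_{\rm sm})\le11.04\sqrt d$.

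The final set $Z$ is feasible, and $\Phi(Z)\le k+21d/t+11.04\sqrt d=\OO(d/t)$. This proves Theorem~\ref{thm:all}.\qed

\section{Conclusions}

We have shown that the approximability of IPC grows polynomially with $s_B$. The exponent is $1/2$ when the leader has few budgets. Under SSEH it rises to $1$ as $s_A$ approaches $s_B$, although a ratio of $o(s_B)$ is always attainable. Three questions remain. Is the ratio for $s_A=1$ exactly $\Theta(\sqrt{s_B})$? Does Theorem~\ref{thm:sse} follow from $P\neq NP$ alone? What are the optimal ratios in small dimensions, starting with $s_A=1$ and $s_B=2$?

\appendix
\section{Omitted contents in Section~\ref{sec:hard}}\label{app:sse}

SSEH~\cite{RS} states that for every $\eta>0$ there is $\delta>0$ for which the following is NP-hard. Given a regular graph, decide whether some set containing a $\delta$ fraction of the vertices has edge expansion at most $\eta$, or all such sets have expansion at least $1-\eta$. We use it only through the next result.

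\begin{fact}[Ghoshal and Lee~\cite{GL}]\label{fact:gl}
Assume SSEH. For every $r\ge2$ there are $c_1,c_2>0$ such that, for every $\mu<2^{-r}$, it is NP-hard to distinguish the following cases for a hypergraph $(V,E)$ of arity $r$.
\begin{itemize}
\item Yes: some set of $\mu|V|$ vertices contains at least a $c_1\mu/\ln(1/\mu)$ fraction of the hyperedges.
\item No: every set of $\mu|V|$ vertices contains at most a $c_2\mu^r$ fraction of the hyperedges.
\end{itemize}
\end{fact}

We also need an inequality in the spirit of Shearer's lemma~\cite{CGFS}.

\begin{lemma}\label{lem:reveal}
Let $0<\pi,\rho\le1$. Let $\Omega_1,\dots,\Omega_k$ be subsets of density at least $\rho$ in a finite set $\Omega$, and let $\mathcal F\subseteq\Omega^k$ have density $\varphi$. Independently for each $i$, with probability $\pi\rho$, prescribe a uniform element of $\Omega_i$ for coordinate $i$. Then, with probability at least $\varphi^\pi$, some member of $\mathcal F$ has all the prescribed values.
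\end{lemma}
\begin{proof}
We use induction on $k$. The cases $k=0$ and $\varphi=0$ are trivial. Let $\gamma$ be the largest density of a slice of $\mathcal F$ obtained by fixing the first coordinate. Write the density of the slice at $\omega$ as $\gamma h(\omega)$, where $0\le h\le1$. If the first coordinate is not prescribed, we use the densest slice. By induction, the probability is at least
\[
\gamma^\pi\big(1-\pi\rho+\pi\rho\,\EE_{\Omega_1}h^\pi\big)\ge\gamma^\pi\big(1-\pi\rho\,\EE_{\Omega_1}(1-h)\big)\ge\gamma^\pi\big(1-\pi\,\EE_{\Omega}(1-h)\big)\ge\gamma^\pi(\EE_\Omega h)^\pi=\varphi^\pi.
\]
The last inequality follows from the concavity of $x^\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sse}]
Fix $r\ge2$ with $r>2/\epsilon$, and let $K=\lfloor\min\{s_A,s_B\}/(2r)\rfloor$. Apply Fact~\ref{fact:gl} with $\mu=1/K$. Let $\kappa<1$ be a rational within a factor $2$ below $c_1/(K\ln K)$. Assume that $V=[N]$ with $N$ large, and write hyperedges as tuples $x=(x_1,\dots,x_r)$. A \emph{test} is a pair $(\delta,v)\in\Omega=[r]\times V$. The hyperedge $x$ \emph{passes} it if $x_\delta=v$.

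\smallskip
\noindent\textbf{Construction.} An item of type $j\in[K]$ consists of a hyperedge $x$ and a test $\omega_i$ for each type $i\neq j$. Its profit is $1$. Its cost in coordinate $j$ is its probability when the hyperedge and the tests are drawn independently at random, and its other costs are $0$. Every budget is $1-\kappa/3$. So the leader must keep mass at least $\kappa/3$ of each type.

Let $\beta=K+1$, $h^+(v)=\beta^v$ and $h^-(v)=\beta^{N+1-v}$. The follower has a coordinate $(i,\delta,\pm)$ with budget $\beta^{N+2}$ for each $i\in[K]$, each $\delta\in[r]$ and each sign. In it, an item of type $i$ with hyperedge $x$ weighs $\beta^{N+2}-Kh^\pm(x_\delta)$. An item of another type weighs $h^\pm(v)$ if its test $\omega_i$ is $(\delta,v)$ for some $v$, and $0$ otherwise. We have used $K\le s_A$ and $2rK\le s_B$ coordinates, and we pad with zeros.

Two items of the same type do not fit together. If $v\ne x_\delta$, then $h^\pm(v)>Kh^\pm(x_\delta)$ for one of the signs. It follows that a set is packable exactly when its items have distinct types and the hyperedge of each item passes the tests that the others hold for its type.

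\smallskip
\noindent\textbf{Yes case.} Let $X$ be the promised vertex set. Keep the items whose hyperedge lies in $X$ and whose tests all name vertices outside $X$. Each type has mass at least $\kappa(1-1/K)^{K-1}\ge\kappa/3$. No two kept items are packable together, so $OPT=1$.

\smallskip
\noindent\textbf{No case.} A vertex set of density $\zeta\ge\mu$ contains at most a $c_2(2\zeta)^r$ fraction of the hyperedges. Indeed, a random subset of it with $\mu N$ vertices retains each of its hyperedges with probability at least $(\mu/(2\zeta))^r$.

Let $Z$ be feasible. For a type $j$ and a hyperedge $x$, let $\mathcal F_j(x)\subseteq\Omega^{K-1}$ be the set of test tuples that form an item of $Z$ with $x$. Let $E_j$ be the set of those $x$ for which $\mathcal F_j(x)$ has density at least $\kappa/6$. Then $E_j$ contains at least a $\kappa/6$ fraction of the hyperedges, which exceeds $c_2\mu^r$ for large $K$. Hence its union has density at least $\frac12(\kappa/(6c_2))^{1/r}$. So the set $\Omega_j$ of tests passed by some member of $E_j$ has density at least
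\[
\rho=\frac1{2r}\Big(\frac{\kappa}{6c_2}\Big)^{1/r}.
\]

Let $\pi=1/\ln(6/\kappa)$. Choose each type $i$ independently with probability $\pi\rho$. For a chosen type, draw $\omega_i\in\Omega_i$ uniformly, and let $x^i$ be the first member of $E_i$ that passes it. A chosen type $j$ \emph{succeeds} if some tuple in $\mathcal F_j(x^j)$ contains the drawn test $\omega_i$ for every other chosen type $i$. Conditioned on $j$ being chosen and on $\omega_j$, Lemma~\ref{lem:reveal} shows that this has probability at least $(\kappa/6)^\pi=1/e$.

The successful types give items of $Z$ that are packable together. Therefore
\[
f(Z)\ge K\pi\rho/e\ge K^{1-1/r}/(\ln K)^{\OO(1)}>\min\{s_A,s_B\}^{1-\epsilon}
\]
for large $K$. Since packable sets have at most $K$ items, $f(Z)$ is computable in polynomial time, and the theorem follows.
\end{proof}

\section{Omitted contents in Section~\ref{sec:all}}\label{app:all}

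\subsection{Proof of Lemma~\ref{lem:repair}}

\noindent\textbf{Cells.} Let $\beta=2t$ and $\eta=1/(100d^2s)$. For each given measure, put $\bar\nu=\nu/\nu(C)$. The \emph{level} of item $j$ in coordinate $i$ is the integer $h\ge0$ with
\[
\beta^{-h-1}<\min\{\ve B_j[i],\,1-\ve B_j[i]\}\le\beta^{-h},
\]
or $\infty$ if this minimum is $0$.

In each coordinate, \emph{mark} the levels $0$ and $\infty$. For each $\bar\nu$ and each $q\in[1/\eta]$, also mark the first level at which the cumulative $\bar\nu$-mass reaches $q\eta$. Now split the levels into \emph{segments}. Each marked level, and each level adjacent to a finite marked level, is a segment by itself. The remaining maximal runs of levels are the other segments. A segment is \emph{ordinary} unless it is a marked level. By the choice of marks, the items in an ordinary segment have mass at most $\eta$ under every $\bar\nu$.

A \emph{cell} specifies, for each coordinate, a segment and whether the weight exceeds $1/2$. Cells are boxes, and their number is at most some constant $m_0=m_0(d,s)$. Let $m=\lceil8\sqrt d\,m_0\rceil$.

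\smallskip
\noindent\textbf{Choosing $Y$.} Declare each ordinary segment of each coordinate \emph{open}, independently with probability $t^{-2}$. An item is \emph{exposed} in coordinate $i$ if its segment there is ordinary, and this segment or the preceding one is open. Item $j$ is \emph{selected} if
\begin{enumerate}
\item[(a)] in every coordinate of $J(j)$, its segment is marked or open; and
\item[(b)] it is exposed in at most $6d/t^2$ coordinates.
\end{enumerate}
Selection depends only on the cell of an item. Let $Y$ be the set of selected items in cells that are not void.

Condition (a) holds with probability at least $t^{-2t}\ge1/\sqrt d$. Given (a), the expected number of exposed coordinates is at most $t+2d/t^2\le3d/t^2$. So (b) then holds with probability at least $1/2$. The selected $\bar\nu$-mass thus has mean at least $1/(2\sqrt d)$.

Two items are selected independently unless, in some coordinate, they lie in equal or consecutive ordinary segments. For a fixed item, the items related to it in this way have mass at most $3d\eta$. So the variance of the selected mass is at most $3d\eta$. By Chebyshev's inequality, the selected mass is below $1/(4\sqrt d)$ with probability at most $48d^2\eta<1/s$.

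Fix an outcome in which this happens for none of the measures. The void cells have total $\nu$-mass at most $m_0\le\nu(C)/(8\sqrt d)$. Hence $\nu(Y)\ge\nu(C)/(8\sqrt d)$ for each $\nu$.

\smallskip
\noindent\textbf{Bounding $f(Y)$.} Profits are at most $1$, so it suffices to rule out a packable set $S\subseteq Y$ with $|S|\ge20d/t$. Suppose $S$ is such a set. An item $u\in S$ \emph{owns} coordinate $i$ if $i\in J(u)$. Each coordinate has at most one owner. Let $\sigma_i=1-\ve B_u[i]$ if $u$ owns $i$, and $\sigma_i=1$ if nobody does. An item $v\in S$ is \emph{heavy} in $i$ if it owns $i$ or $\ve B_v[i]>\sigma_i/\beta^2$. At most $\beta^2$ items are heavy in each coordinate.

Join two items of $S$ if both are heavy in some coordinate, or if one owns a coordinate in which the other is exposed. By (b), this graph has at most $d\beta^4+6d|S|/t^2$ edges. Its average degree is therefore at most $2t^5+12d/t^2\le20d/t^2-1$, since $d$ is large. By Tur\'an's theorem, it has an independent set $S'$ of size $t$.

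For each $v\in S'$, choose an item $v^*\in C\cap Z^*$ in the same cell. These items are distinct, because the sets $J(v^*)=J(v)$ are nonempty and disjoint. We show that they fit in every coordinate $i$, which contradicts~\eqref{eq:not}.

Suppose first that no member of $S'$ owns $i$. Then every $v^*$ weighs at most $1/2$ in $i$, and at most one $v\in S'$ is heavy in $i$. Every other $v$ has positive level. Level $0$ is a segment by itself, so $v^*$ also has positive level and weighs at most $1/\beta$. The total is at most $1/2+t/\beta=1$.

Suppose next that $u\in S'$ owns $i$, and let $v$ be another member of $S'$. Then $v$ is neither heavy nor exposed in $i$. We claim that
\begin{equation}\label{eq:rep}
\ve B_{v^*}[i]\le(1-\ve B_{u^*}[i])/\beta.
\end{equation}
If $\ve B_v[i]=0$, then $\ve B_{v^*}[i]=0$ and the claim holds. Otherwise $u$ and $v$ have finite levels, and the level of $v$ exceeds that of $u$ by at least $2$.

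Assume that their segments are equal or consecutive. If one of them were marked, both would be single levels, and the levels would differ by at most $1$. So both are ordinary. By (a), the segment of $u$ is open. Then $v$ is exposed in $i$, a contradiction.

Thus a whole segment lies between the two, and the level of $v^*$ exceeds that of $u^*$ by at least $2$. This gives~\eqref{eq:rep}. Summing~\eqref{eq:rep} over the $t-1<\beta$ choices of $v$ shows that the items fit in coordinate $i$.\qed

\subsection{Proof of Lemma~\ref{lem:cover}}

Write $c=c_\ell$. For $\lambda\ge0$, consider the following dual pair of linear programs, where $j$ ranges over $X^*$ and $Q$ over the void boxes:
\begin{align*}
\psi(\lambda)&=\max\Big\{w(X^*):\ 0\le w_j\le\lambda c(j),\ \ w(Q)\le1\Big\}\\
&=\min\Big\{\sum_Qy_Q+\lambda\sum_jc(j)u_j:\ \ u_j+\sum_{Q\ni j}y_Q\ge1,\ \ y,u\ge0\Big\}.
\end{align*}
The function $\psi$ is continuous, and $\psi(0)=0$. If $\psi$ reaches $m$, choose $\lambda$ with $\psi(\lambda)=m$. Otherwise choose $\lambda$ so that $\lambda c(j)>m$ whenever $c(j)>0$. Let $w$ and $(y,u)$ be optimal. In both cases $\sum_Qy_Q\le m$.

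Consider the set system whose ground set is the family of void boxes, and whose ranges are the sets $\{Q:j\in Q\}$. Any $k$ boxes induce at most $(4k+1)^d$ membership patterns on $\mathbb{R}^d$. So the VC-dimension is bounded in terms of $d$. Under the probability measure proportional to $y$, the range of each item with $u_j=0$ has measure at least $1/m$.

The $\varepsilon$-net theorem~\cite{HW} states that, in VC-dimension $v$, all ranges of measure at least $\varepsilon$ can be hit by a set whose size is bounded in terms of $v$ and $\varepsilon$. It yields a union $V_\ell$ of boundedly many void boxes that contains every item with $u_j=0$.

Each $j\in X^*\setminus V_\ell$ has $u_j>0$, so $w_j=\lambda c(j)$ by complementary slackness. If $\psi(\lambda)=m$, this gives (ii). Otherwise $w_j<m$ forces $c(j)=0$, which gives (i).\qed

\end{document}
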